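\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[height=8.5in,width=5.9in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sort&compress,numbers]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The capacity of the quantum Gilbert--Elliott channel\\ via a determinant dominance order}
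\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider depolarizing noise whose strength is driven by a hidden Markov chain with two or three states. We show that, for every $t\ge0$, a product input minimizes $\det(I+t\kappa)$ over all outputs $\kappa$. Integrating in $t$ shows that entangled inputs cannot lower the output entropy, at any block length and in any dimension. This determines the classical capacity of the quantum \emph{Gilbert--Elliott channel}: it equals the product-state rate computed for qubits by Wouters, Fannes, Akhalwaya and Petruccione (\emph{Phys.\ Rev.\ A, 79, 2009}). We also obtain a strong converse, and additivity with an arbitrary second channel. The same argument proves the \emph{spin alignment conjecture} for three spins, where its majorization form is false, and for several classes of systems with arbitrarily many spins.
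\end{abstract}

\section{Introduction}
For $0\le\lambda\le1$, let $\cD_\lambda$ be the depolarizing channel on $d\times d$ matrices,
\[
 \cD_\lambda(X):=\lambda X+(1-\lambda)\tr(X)\,I/d .
\]
Let $s_1,s_2,\dots$ be a Markov chain on a finite set $\cS$, with initial law $\pi$ and transition matrix $P$. Attach a parameter $\lambda_s\in[0,1]$ to each $s\in\cS$. When neither sender nor receiver sees the chain, $n$ transmissions are described by the channel
\begin{equation}\label{eq:GE}
 \cG_n:=\E\bigl[\cD_{\lambda_{s_1}}\otimes\cdots\otimes\cD_{\lambda_{s_n}}\bigr].
\end{equation}
For $|\cS|=2$ this is the quantum version of the burst-noise channel of Gilbert and Elliott~\cite{gilbert,elliott}. On basis vectors, $\cG_n$ acts as the classical channel $y\mapsto y+Z$ over $\mathbb Z_d$. Here $Z_1,\dots,Z_n$ are independent given the chain, and
\begin{equation}\label{eq:noise}
 \Pr(Z_j=z\mid s_j=s)=\lambda_s\delta_{z0}+(1-\lambda_s)/d .
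\end{equation}
Write $S$ and $H$ for the von Neumann and Shannon entropies, with natural logarithms. We ask whether an entangled input can produce less entropy than a basis vector does, or whether instead
\begin{equation}\label{eq:question}
 S\bigl(\cG_n(\rho)\bigr)\ \ge\ H(Z_1,\dots,Z_n)\qquad\text{for every state }\rho .
\end{equation}

Without memory, \eqref{eq:question} is King's theorem~\cite{king}. With memory, the coding theorems of~\cite{kw,dd} express the capacity as a limit of optimizations over entangled inputs, and it is known that correlated Pauli noise can favor such inputs~\cite{mp}. Dorlas and Morgan~\cite{dm} evaluated the capacity for periodic depolarizing channels and for mixtures of memoryless ones. In those models the whole memory sequence carries only a bounded amount of entropy. Wouters et al.~\cite{wouters} studied the two-state qubit channel~\eqref{eq:GE} and computed the rate achieved by product inputs. To our knowledge, it has remained open whether that rate is the capacity. Applying King's theorem for each memory sequence gives only the lower bound $H(Z_1,\dots,Z_n\mid s_1,\dots,s_n)$ in~\eqref{eq:question}, which in general is too small by an amount linear in $n$.

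We prove~\eqref{eq:question} whenever at most three states $s$ have $\lambda_s>0$, and we deduce the capacity. Our starting point is an observation of Sra~\cite{sra} (see also~\cite{jm}). An inequality between the generating functions $\prod_i(1+tx_i)$ of the elementary symmetric polynomials, valid for all $t\ge0$, can be integrated to give entropy inequalities. This order is weaker than majorization, and determinants allow us to remove the transmitted systems one at a time by a Schur complement. We combine this with a standard rank reduction~\cite{barvinok,pataki}. A log-determinant representation and the same rank reduction were recently used, in a different way, by Tang, Zhu, Bai and Wang~\cite{tang} for the memoryless amplitude damping channel.

Section~\ref{sec:spin} applies the method to the spin alignment conjecture of~\cite{platypus}. We do not prove that conjecture in full, nor~\eqref{eq:question} for chains with four or more states having $\lambda_s>0$.

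\section{Determinant dominance}
All spaces are finite dimensional. For a positive semidefinite matrix $X$ and $t\ge0$, put
\[
 L_t(X):=\log\det(I+tX)=\log\sum\nolimits_k t^k e_k(X),
\]
where $e_k(X)$ is the $k$-th elementary symmetric polynomial of the eigenvalues. The function $L_t$ is increasing and concave in $X$. For $Y\ge0$ and any matrix $W$ with the same number of rows,
\begin{equation}\label{eq:schur}
 L_t(Y+WW^*)-L_t(Y)=L_t\bigl(W^*(I+tY)^{-1}W\bigr).
\end{equation}
The random vectors and matrices constructed below take finitely many values, so each expectation over them is a finite convex combination. We write $\tr_1$ for the partial trace over the first tensor factor.

We need the following case of the rank bound in~\cite{barvinok,pataki}.

\begin{lemma}\label{lem:rank}
Let $m\le3$, and let $G=[G_{ij}]\ge0$ be a block matrix on $\cH_1\oplus\cdots\oplus\cH_m$. Then $G=\E[vv^*]$ for a random vector $v=(v_1,\dots,v_m)$ that always satisfies $\|v_i\|^2=\tr G_{ii}$ for all $i$.
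\end{lemma}
\begin{proof}
The matrices $F\ge0$ with $\tr F_{ii}=\tr G_{ii}$ for all $i$ form a compact convex set. It suffices to show that its extreme points have rank at most one. If $F$ has rank $r\ge2$, the Hermitian matrices supported on the range of $F$ form a real space of dimension $r^2>m$. This space contains some $D\ne0$ with $\tr D_{ii}=0$ for all $i$. For small $\epsilon$ both $F\pm\epsilon D$ lie in the set, so $F$ is not extreme.
\end{proof}

All our results follow from the next inequality, which removes one tensor factor.

\begin{prop}\label{prop:step}
Let $m\le3$, and let $\rho_i\ge0$ act on $\C^d\otimes\cH_i$ for $i=1,\dots,m$. There are random matrices $\sigma_i\ge0$ on $\cH_i$ with
\[
 \tr\sigma_i=\tr\rho_i,\qquad \E\,\sigma_i=\tr_1\rho_i,
\]
for which the following holds. Let $\Lambda_i$ be completely positive maps from matrices on $\cH_i$ to matrices on a common space $\cK$. Let $K\ge0$ act on $\cK$, and let $0\le Y\le I\otimes K$. Then, for all $t\ge0$,
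\begin{equation}\label{eq:step}
 L_t\Bigl(Y+\sum_i(\id\otimes\Lambda_i)(\rho_i)\Bigr)-L_t(Y)\ \ge\
 \E\,L_t\Bigl(K+\sum_i\Lambda_i(\sigma_i)\Bigr)-L_t(K).
\end{equation}
\end{prop}
\begin{proof}
Each $\rho_i$ is a convex combination of matrices of rank at most one with the same trace. The left side of~\eqref{eq:step} is concave in $(\rho_1,\dots,\rho_m)$, so we may assume that $\rho_i=\psi_i\psi_i^*$. Write $\psi_i=\sum_a\ket a\otimes\psi_{i,a}$, and set
\[
 u_a:=(\psi_{1,a},\dots,\psi_{m,a}),\qquad G:=\sum\nolimits_a u_au_a^* .
\]
Then $G_{ii}=\tr_1\rho_i$. Let $v$ be the random vector that Lemma~\ref{lem:rank} gives for $G$, and put $\sigma_i:=v_iv_i^*$. These matrices have the required traces and means.

Take Kraus representations $\Lambda_i(X)=\sum_kV_{ik}XV_{ik}^*$. For $z=(z_1,\dots,z_m)\in\bigoplus_i\cH_i$, let $M(z)$ be the matrix with columns $V_{ik}z_i$, indexed by the pairs $(i,k)$. Let $W:=\sum_a\ket a\otimes M(u_a)$. Then
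\[
 M(v)M(v)^*=\sum\nolimits_i\Lambda_i(\sigma_i),\qquad
 WW^*=\sum\nolimits_i(\id\otimes\Lambda_i)(\rho_i).
\]
Put $R:=(I+tK)^{-1}$, so that $(I+tY)^{-1}\ge I\otimes R$. The entries of $M(z)^*RM(z)$ are the numbers $\tr(V_{ik}^*RV_{jl}\,z_jz_i^*)$, which depend linearly on $zz^*$. Since $\sum_au_au_a^*=\E[vv^*]$, it follows that
\[
 W^*(I+tY)^{-1}W\ \ge\ \sum\nolimits_aM(u_a)^*RM(u_a)=\E\bigl[M(v)^*RM(v)\bigr].
\]
Apply $L_t$ to both sides, and use its monotonicity and concavity. By~\eqref{eq:schur}, the left side of~\eqref{eq:step} is at least
\[
 \E\,L_t\bigl(M(v)^*RM(v)\bigr)=\E\,L_t\bigl(K+M(v)M(v)^*\bigr)-L_t(K).\qedhere
\]
\end{proof}

\noindent\textbf{Remark.} The law of $(\sigma_1,\dots,\sigma_m)$ does not depend on $t$. This is what will allow us to integrate~\eqref{eq:step}. The restriction $m\le3$ enters only through Lemma~\ref{lem:rank}, which fails for $m=4$.

\subsection{Noise with memory}
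We work in a slightly more general setting than~\eqref{eq:GE}, because it is closed under removing the first system. Fix a state
\[
 Q=\sum\nolimits_{a=0}^{d-1}q_a\proj a,\qquad q_0\ge q_1\ge\dots\ge q_{d-1},
\]
and let $\cR(X):=\tr(X)\,Q$. Fix also an arbitrary channel $\Omega$ with input space $\cH$.

A \emph{memory model} of length $n$ consists of finite sets $\cS_1,\dots,\cS_{n+1}$ and entrywise nonnegative matrices $A_j,B_j$, for $1\le j\le n$. These matrices are indexed by $\cS_j\times\cS_{j+1}$, and each row of $A_j+B_j$ sums to one. The transitions in $A_j$ keep the $j$-th system, while those in $B_j$ replace it by $Q$. Formally, we define channels by $\cN_{n+1}^s:=\Omega$ and
\[
 \cN_j^s:=\sum_{s'\in\cS_{j+1}}\bigl(A_j(s,s')\,\id+B_j(s,s')\,\cR\bigr)\otimes\cN_{j+1}^{s'},\qquad s\in\cS_j .
\]
We allow a different input $\rho_s\ge0$ on $(\C^d)^{\otimes n}\otimes\cH$ for each $s\in\cS_1$. Let $w$ be the row vector with entries $\tr\rho_s$, and let $\mathbf 1$ be the all-ones column vector. For $x\in\{0,\dots,d-1\}^n$, define
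\begin{equation}\label{eq:p}
 \kappa:=\sum_{s\in\cS_1}\cN_1^s(\rho_s),\qquad
 p(x):=w\,T_1^{x_1}\cdots T_n^{x_n}\mathbf 1,\qquad
 T_j^{a}:=\delta_{a0}A_j+q_aB_j .
\end{equation}
When $\cH=\C$ and $\Omega$ is trivial, the numbers $p(x)$ are the eigenvalues of the output obtained on replacing each $\rho_s$ by $w_s\proj0^{\otimes n}$.

\begin{theorem}\label{thm:main}
Suppose that each $A_j$ has at most three nonzero rows. Then there are random matrices $\omega_x\ge0$ on $\cH$ with
\[
 \tr\omega_x=p(x),\qquad \sum\nolimits_x\E\,\omega_x=\sum\nolimits_s\tr_{1,\dots,n}\rho_s,
\]
such that
\begin{equation}\label{eq:main}
 L_t(\kappa)\ \ge\ \sum\nolimits_x\E\,L_t\bigl(\Omega(\omega_x)\bigr)\qquad\text{for all }t\ge0 .
\end{equation}
In particular, when $\Omega$ is trivial,
\begin{equation}\label{eq:det}
 \det(I+t\kappa)\ \ge\ \prod\nolimits_x\bigl(1+t\,p(x)\bigr)\qquad\text{for all }t\ge0 .
\end{equation}
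\end{theorem}
\begin{proof}
We use induction on $n$. For $n=0$, take $\omega=\sum_s\rho_s$. For $n\ge1$, set
\[
 \beta_{s'}:=\sum_sB_1(s,s')\tr_1\rho_s,\qquad
 K:=\sum_{s'}\cN_2^{s'}(\beta_{s'}),\qquad
 \Lambda_s:=\sum_{s'}A_1(s,s')\,\cN_2^{s'} .
\]
Then $\kappa=Q\otimes K+\sum_s(\id\otimes\Lambda_s)(\rho_s)$, and at most three of the maps $\Lambda_s$ are nonzero. Apply Prop.~\ref{prop:step} to the corresponding $\rho_s$, with $Y=Q\otimes K\le I\otimes q_0K$. For the other $s$, put $\sigma_s:=\tr_1\rho_s$. Since $L_t(Y)=\sum_aL_t(q_aK)$, we obtain
\[
 L_t(\kappa)\ \ge\ \sum_{a\ge1}L_t(q_aK)+\E\,L_t\Bigl(q_0K+\sum_s\Lambda_s(\sigma_s)\Bigr)
 =\sum_{a\ge0}\E\,L_t\Bigl(\sum_{s'}\cN_2^{s'}(\rho^{a}_{s'})\Bigr),
\]
where
\[
 \rho^a_{s'}:=q_a\beta_{s'}+\delta_{a0}\sum\nolimits_sA_1(s,s')\,\sigma_s .
\]
For every value of the $\sigma_s$, the traces of the $\rho^a_{s'}$ form the row vector $wT_1^a$. Because the rows of $A_1+B_1$ sum to one, we also have $\sum_{a,s'}\E\,\rho^a_{s'}=\sum_s\tr_1\rho_s$.

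Now apply the induction hypothesis to the inputs $(\rho^a_{s'})_{s'}$, for each $a$ and each value of the $\sigma_s$. It gives random matrices indexed by $(x_2,\dots,x_n)$, which we call $\omega_{(a,x_2,\dots,x_n)}$. By the preceding paragraph they have the stated traces and total mean, and they satisfy~\eqref{eq:main}.
\end{proof}

The channel $\cG_n\otimes\Omega$ with input $\rho$ is the special case
\begin{equation}\label{eq:special}
 Q=I/d,\quad A_j(s,s')=\lambda_sP(s,s'),\quad B_j(s,s')=(1-\lambda_s)P(s,s'),\quad\rho_s=\pi_s\rho .
\end{equation}
In this case $p$ is the law of the noise $(Z_1,\dots,Z_n)$ in~\eqref{eq:noise}.

\subsection{Entropy}
Let $S_\alpha(\kappa):=(1-\alpha)^{-1}\log\tr\kappa^\alpha$ be the R\'enyi entropy, with the usual limits at $\alpha=0$ and $\alpha=1$. Let $H_\alpha$ be its classical counterpart, and let $S_\alpha^{\min}(\Omega)$ be the least value of $S_\alpha$ on an output state of $\Omega$. In sums over $x$ we omit the terms with $p(x)=0$, and we write $\hat\omega_x:=\omega_x/p(x)$.

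\begin{corr}\label{cor:entropy}
In Theorem~\ref{thm:main}, suppose that $\sum_s\tr\rho_s=1$. Then
\begin{align}
 S(\kappa)&\ \ge\ H(p)+\sum\nolimits_xp(x)\,\E\,S\bigl(\Omega(\hat\omega_x)\bigr),\label{eq:vn}\\
 S_\alpha(\kappa)&\ \ge\ H_\alpha(p)+S_\alpha^{\min}(\Omega)\qquad\text{for }0\le\alpha\le2 .\label{eq:renyi}
\end{align}
In particular, \eqref{eq:question} holds whenever at most three states have $\lambda_s>0$.
\end{corr}
\begin{proof}
We integrate~\eqref{eq:main} as in~\cite{sra}. With $c_\alpha:=\alpha\sin(\alpha\pi)/\pi$ and $u\ge0$, we have
\begin{subequations}
\begin{align}
 -u\log u&=\int_0^\infty\bigl(\log(1+tu)-u\log(1+t)\bigr)\,t^{-2}\,dt,\label{eq:i1}\\
 u^\alpha&=c_\alpha\int_0^\infty\log(1+tu)\,t^{-\alpha-1}\,dt&&(0<\alpha<1),\label{eq:i2}\\
 u^\alpha&=c_\alpha\int_0^\infty\bigl(\log(1+tu)-tu\bigr)\,t^{-\alpha-1}\,dt&&(1<\alpha<2).\label{eq:i3}
\end{align}
\end{subequations}
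Since $\tr\kappa=1=\sum_x\tr\Omega(\omega_x)$, the terms linear in $u$ contribute equally to the two sides. Thus~\eqref{eq:i1} gives
\[
 S(\kappa)\ \ge\ -\sum\nolimits_x\E\tr\bigl[\Omega(\omega_x)\log\Omega(\omega_x)\bigr],
\]
which is~\eqref{eq:vn}. This also gives~\eqref{eq:renyi} for $\alpha=1$. For $0<\alpha<1$, identity~\eqref{eq:i2} gives
\[
 \tr\kappa^\alpha\ \ge\ \sum\nolimits_xp(x)^\alpha\,\E\tr\Omega(\hat\omega_x)^\alpha .
\]
For $1<\alpha<2$, identity~\eqref{eq:i3} gives the reverse inequality, because $c_\alpha<0$. Both inequalities pass to the limits $\alpha\to0$ and $\alpha\to2$, and they imply~\eqref{eq:renyi}. The last claim is the case~\eqref{eq:special} with $\Omega$ trivial.
\end{proof}

\subsection{Capacity}
The Holevo information of a channel $\Phi$ is
\[
 \chi(\Phi):=\max_{\{r_k,\rho_k\}}\Bigl[S\bigl(\Phi(\textstyle\sum_kr_k\rho_k)\bigr)-\sum_kr_kS\bigl(\Phi(\rho_k)\bigr)\Bigr],
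\]
where the maximum is over finite ensembles of input states. A code of size $N$ for $\cG_n$ consists of arbitrary input states $\rho_1,\dots,\rho_N$ and a measurement $E_1,\dots,E_N$. Its rate is $n^{-1}\log N$, and its success probability is $N^{-1}\sum_k\tr E_k\cG_n(\rho_k)$. The classical capacity is the supremum of the rates attainable with success probability tending to one.

\begin{theorem}\label{thm:capacity}
Suppose that at most three states $s\in\cS$ have $\lambda_s>0$.
\begin{enumerate}
\item[(i)] For every $n$ and every channel $\Omega$,
\[
 \chi(\cG_n\otimes\Omega)=n\log d-H(Z_1,\dots,Z_n)+\chi(\Omega).
\]
\item[(ii)] Suppose also that $P$ is irreducible, and let $h$ be the entropy rate of $Z$ when the chain is stationary. For every initial law, the classical capacity of $(\cG_n)$ is
\[
 C=\log d-h .
\]
It is attained by sending basis vectors and measuring each system in that basis. At any fixed rate above $C$, the success probability of every sequence of codes tends to zero.
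\end{enumerate}
\end{theorem}
\begin{proof}
(i) The uniform ensemble of basis vectors has average output $I/d^n$, and each of its outputs has entropy $H(p)$. Its product with an optimal ensemble for $\Omega$ attains the stated value.

Conversely, let $\{r_k,\rho_k\}$ be any ensemble, and let $\bar\rho$ be the marginal of its average on $\cH$. By subadditivity, the average output has entropy at most $n\log d+S(\Omega(\bar\rho))$. Apply~\eqref{eq:vn} to each $\rho_k$, obtaining random states $\hat\omega_{k,x}$. The Holevo quantity of the ensemble is then at most
\[
 n\log d-H(p)+\Bigl[S\bigl(\Omega(\bar\rho)\bigr)-\sum\nolimits_{k,x}r_k\,p(x)\,\E\,S\bigl(\Omega(\hat\omega_{k,x})\bigr)\Bigr].
\]
Theorem~\ref{thm:main} gives $\sum_{k,x}r_kp(x)\,\E\,\hat\omega_{k,x}=\bar\rho$. Hence the bracket is the Holevo quantity of an ensemble for $\Omega$, and it is at most $\chi(\Omega)$.

(ii) The stationary law is positive on every state, so any other initial law is bounded by a constant times it. The error and success probabilities are nonnegative linear functions of the initial law. It therefore suffices to treat the stationary chain. Then $Z$ is stationary and ergodic. Writing $Z^n=(Z_1,\dots,Z_n)$, the Shannon--McMillan theorem gives
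\begin{equation}\label{eq:smb}
 -n^{-1}\log p(Z^n)\to h\qquad\text{in probability}.
\end{equation}
Fix $\delta>0$.

Achievability is the usual classical argument. The set $\Gamma:=\{x:p(x)\ge e^{-n(h+\delta)}\}$ has at most $e^{n(h+\delta)}$ elements. Choose $N$ codewords independently and uniformly from $\mathbb Z_d^n$. Decode a received word to a codeword that differs from it by an element of $\Gamma$. The expected error probability is at most $\Pr(Z^n\notin\Gamma)+N|\Gamma|d^{-n}$. This tends to zero if the rate is at most $C-2\delta$.

For the converse we use~\eqref{eq:det} at a single value of $t$. Since $2\log(1+u)\le1+u$, we have $(u-1)_+\le2(u-\log(1+u))$ for $u\ge0$. Thus every output state $\kappa$ of $\cG_n$ satisfies
\[
 \tr(\kappa-t^{-1}I)_+\ \le\ 2\Bigl(1-\frac{L_t(\kappa)}t\Bigr)\ \le\
 2\,\E\Bigl[1-\frac{\log(1+t\,p(Z^n))}{t\,p(Z^n)}\Bigr]=:\epsilon_n .
\]
Take $t=e^{n(h-\delta)}$. By~\eqref{eq:smb}, $t\,p(Z^n)\to0$ in probability, so $\epsilon_n\to0$ by bounded convergence. Now use $\kappa\le t^{-1}I+(\kappa-t^{-1}I)_+$ and $\sum_kE_k=I$. The success probability of any code is at most
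\[
 \frac{d^n}{tN}+\epsilon_n ,
\]
which tends to zero if the rate is at least $C+2\delta$.
\end{proof}

For $d=2$ and $|\cS|=2$, the number $C$ is the capacity of the classical Gilbert--Elliott channel~\cite{mushkin} with crossover probabilities $(1-\lambda_s)/2$.

\medskip
\noindent\textbf{Remark.} On qubits, $\cD_\lambda$ is also a channel for $-\frac13\le\lambda<0$. If all $\lambda_s\le0$, each output of $\cG_n$ is the spin flip of the output for the parameters $|\lambda_s|$. The two outputs have the same spectrum, so~\eqref{eq:question} and Theorem~\ref{thm:capacity}(ii) remain true. With parameters of opposite signs, \eqref{eq:question} can fail. Take $n=2$, $P=I$, $\pi=(\frac14,\frac34)$ and $\lambda=(1,-\frac13)$. A basis vector gives the spectrum $(\frac13,\frac13,\frac16,\frac16)$, whose entropy is about $1.33$. The singlet gives $(\frac12,\frac16,\frac16,\frac16)$, whose entropy is about $1.24$.

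\section{Spin alignment}\label{sec:spin}
We turn to a problem in which each pattern of replaced systems has its own input. Let $[n]:=\{1,\dots,n\}$. For $J\subseteq[n]$, let $\rho_J\ge0$ act on the spins in $J$, and put $\mu_J:=\tr\rho_J$. With $Q$ as before, define
\begin{equation}\label{eq:spin}
 \kappa:=\sum_{J\subseteq[n]}\rho_J\otimes Q^{\otimes J^c},\qquad
 \kappa_0:=\sum_{J\subseteq[n]}\mu_J\,\proj0^{\otimes J}\otimes Q^{\otimes J^c}.
\end{equation}
Leditzky, Leung, Siddhu, Smith and Smolin~\cite{platypus} conjectured that $S(\kappa)\ge S(\kappa_0)$ whenever $\sum_J\mu_J=1$. Alhejji and Knill~\cite{ak1,ak2} proved the analogue for R\'enyi entropies of integer order. They proved the conjecture itself for states diagonal in the eigenbasis of $Q$, for sums with two terms, and for $n=2$. In these three cases they showed that $\kappa_0$ majorizes $\kappa$. Song and Chen~\cite{song} then found that majorization fails for three qubits. We show that the determinant order still holds there.

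Call $J$ \emph{entangled} if $J\ne[n]$ and $\rho_J$ is not fully separable, that is, not a sum of tensor products of positive semidefinite one-spin matrices.

\begin{theorem}\label{thm:spin}
Suppose the spins can be numbered so that the following holds for every $j$. Among the sets $J\cap\{j,\dots,n\}$ with $J$ entangled, at most three distinct ones contain both $j$ and some other spin. Then
\[
 \det(I+t\kappa)\ \ge\ \det(I+t\kappa_0)\qquad\text{for all }t\ge0 .
\]
If $\sum_J\mu_J=1$, it follows that $S_\alpha(\kappa)\ge S_\alpha(\kappa_0)$ for $0\le\alpha\le2$.
\end{theorem}
\begin{proof}
We first remove the term $J=[n]$. Let $\kappa'$ be the sum of the other terms of $\kappa$. Its norm is at most $b:=\sum_{J\ne[n]}\mu_Jq_0^{\,n-|J|}$. By~\eqref{eq:schur},
\[
 L_t(\kappa)-L_t(\kappa')\ \ge\ L_t\Bigl(\frac{\rho_{[n]}}{1+tb}\Bigr)\ \ge\ \log\Bigl(1+\frac{t\mu_{[n]}}{1+tb}\Bigr).
\]
Both inequalities are equalities for $\kappa_0$. We may therefore assume that $\rho_{[n]}=0$.

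We now argue by induction on $n$, for arbitrary finite sums of terms $\rho\otimes Q^{\otimes J^c}$. A set $J$ may occur several times. Each term is either \emph{marked} or has $\rho$ fully separable, and we assume that the sets of the marked terms satisfy the condition in the theorem. Initially the marked terms are the entangled ones. The case $n=0$ is trivial.

For $n\ge1$, combine the marked terms that have the same set, and write
\[
 \kappa=Q\otimes K+\sum\nolimits_kg_kg_k^*\otimes X_k+\sum\nolimits_{i=1}^m\rho_i\otimes Q^{\otimes J_i^c},\qquad m\le3 .
\]
Here $Q\otimes K$ collects the terms with $1\notin J$. The middle sum collects the unmarked terms with $1\in J$ and all terms with $J=\{1\}$. In it the $g_k\in\C^d$ are unit vectors, and each $X_k$ is a fully separable term on the spins $2,\dots,n$. The last sum contains the remaining marked terms.

Start from $Y=Q\otimes K\le I\otimes q_0K$, and add the terms $g_kg_k^*\otimes X_k$ one at a time. At each addition, apply Prop.~\ref{prop:step} with the single input $g_kg_k^*$ on $\C^d\otimes\C$ and the map $z\mapsto zX_k$. The resulting $\sigma$ is the number $1$. Since $g_kg_k^*\le I$, the current $Y$ stays below $I\otimes(q_0K+X_1+\dots+X_k)$, as the next application requires. Finally, add the last sum, applying Prop.~\ref{prop:step} with $\Lambda_i(\sigma)=\sigma\otimes Q^{\otimes J_i^c}$. The inequalities telescope to
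\begin{equation}\label{eq:spinstep}
 L_t(\kappa)\ \ge\ \sum_{a\ge1}L_t(q_aK)+\E\,L_t\Bigl(q_0K+\sum_kX_k+\sum_i\sigma_i\otimes Q^{\otimes J_i^c}\Bigr),
\end{equation}
where $\sigma_i$ acts on $J_i\setminus\{1\}$ and has the same trace as $\rho_i$.

Mark the terms containing the $\sigma_i$, and keep the marks inside $K$. Each of the $d$ matrices on the right of~\eqref{eq:spinstep} then satisfies the induction hypothesis on the spins $2,\dots,n$. Their aligned versions, formed as in~\eqref{eq:spin}, do not depend on the values of the $\sigma_i$. They are exactly the $d$ diagonal blocks of $\kappa_0$ with respect to the first spin. Hence $L_t(\kappa)\ge L_t(\kappa_0)$. The entropy inequalities follow from~\eqref{eq:i1}--\eqref{eq:i3}, as in Corollary~\ref{cor:entropy}.
\end{proof}

\begin{corr}\label{cor:spin}
For every $d$ and $Q$, the spin alignment conjecture holds in each of the following cases.
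\begin{enumerate}
\item[(a)] There are at most three spins.
\item[(b)] All the $\rho_J$ are fully separable.
\item[(c)] The entangled sets are intervals of length at most four.
\item[(d)] The entangled sets are the edges of a graph whose vertices can be ordered so that each has at most three later neighbors. This includes every finite subgraph of the square, honeycomb, triangular and cubic lattices.
\end{enumerate}
\end{corr}
\begin{proof}
We check the condition of Theorem~\ref{thm:spin}. In (a), the entangled sets are pairs, and each spin lies in at most two of them. In (b), there are no entangled sets. In (c), the relevant sets at $j$ are the intervals that start at $j$ and have length two, three or four. In (d), they are the edges from $j$ to its later neighbors. For the four lattices, use the lexicographic order.
\end{proof}

\end{document}
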